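\documentclass[11pt]{amsart}

\usepackage[marginratio=1:1]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}

\title[Twistor complex structures for GL(2)-geometry]{Twistor complex structures for GL(2)-geometry in all even dimensions}
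\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kry\'nski associated with a $GL(2)$-structure of even dimension and an adapted connection an almost-complex structure on a twistor bundle. He showed that its integrability implies half-integrability of the $GL(2)$-structure, and that in dimension 4 the converse holds for his canonical connection. We prove that this converse fails in every even dimension $n\geq6$, and that for $n\geq 8$ no other choice of connection repairs it. We construct a different canonical almost-complex structure, which agrees with Kry\'nski's in dimension 4. In every even dimension its Nijenhuis tensor is vertical exactly for the half-integrable $GL(2)$-structures, and it is integrable for all $GL(2)$-structures that come from ordinary differential equations. Finally, a real-analytic $GL(2)$-structure is half-integrable if and only if its twistor bundle carries, locally over the base, a complex structure of twistor type.
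\end{abstract}

\maketitle

\section{Introduction}
A $GL(2)$-structure on a manifold $M$ of dimension $n=k+1$ identifies $TM$ with the symmetric power $S^k(E)$ of a rank-2 bundle $E$. Each projectivized tangent space then contains a rational normal curve. The $i$-dimensional subspaces of $TM$ that osculate these curves are called $\alpha_i$-planes, and the structure is \emph{$i$-integrable} if each of them is tangent to a submanifold all of whose tangent spaces are $\alpha_i$-planes. The main examples live on solution spaces of ordinary differential equations (ODEs) with vanishing W\"unschmann invariants \cite{B,DT,K1} and on solutions of dispersionless integrable hierarchies \cite{FK}. They are $i$-integrable for all $i$.

Let $n=2l$. The $l$-integrable structures are called \emph{half-integrable}. In \cite{K} Kry\'nski studied them by means of the twistor bundle $Z=P(E^\C)\setminus P(E)$. He defined an almost-complex structure $\fJ_\phi$ on $Z$ for any $GL(2)$-connection $\phi$, and he constructed a canonical connection $\phi_0$. He proved that integrability of $\fJ_\phi$ implies half-integrability \cite[Theorem 6.4]{K}, and that for $n=4$ half-integrability is equivalent to integrability of $\fJ_{\phi_0}$ \cite[Theorem 6.6]{K}. To our knowledge no converse to the first theorem was known for $n>4$, even for structures defined by ODEs.

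The aim of this paper is to find what replaces the 4-dimensional equivalence in higher dimensions. It turns out that connections do not supply enough almost-complex structures. We therefore work with all almost-complex structures on $Z$ that are tautological modulo the fibres and standard along them, and we call these \emph{twistorial}. Section \ref{secPre} expresses $i$-integrability as a linear condition on the torsion. Section \ref{secLinear} contains the algebra that is needed in Section \ref{secJ} to single out a canonical twistorial structure $\fJ$. It equals $\fJ_{\phi_0}$ if $n=4$.

The positive results, valid for all even $n\geq4$, are proved in Section \ref{secHol}. By Theorem \ref{thmHalf}, a $GL(2)$-structure is half-integrable if and only if the Nijenhuis tensor of $\fJ$ is vertical. In the real-analytic case this is also equivalent to the existence, locally over $M$, of an integrable twistorial structure. By Theorem \ref{thmODE}, a smooth $GL(2)$-structure is $(l+1)$-integrable if and only if $\fJ$ is integrable and a tautological rank-2 distribution on $Z$ is holomorphic. It comes from an ODE if and only if, in addition, this distribution is Goursat. Thus every ODE of even order $n\geq 4$ with vanishing W\"unschmann invariants has a canonical complex twistor space.

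In Section \ref{secCon} we show that the passage from $\fJ_\phi$ to $\fJ$ cannot be avoided. For every even $n\geq6$ there is a structure coming from an ODE for which $\fJ_{\phi_0}$ is not integrable (Theorem \ref{thmEx1}). For every even $n\geq8$ there is one for which no $\fJ_\phi$ is integrable (Theorem \ref{thmEx2}). Both bounds on $n$ are sharp. Moreover, if $n\geq12$ and the structure comes from an ODE, then $\fJ_{\phi_0}$ is integrable only in the torsion-free case (Theorem \ref{thmRigid}). A question that we do not settle is stated at the end of Section \ref{secHol}.

Our main tool is the classical theory of Cauchy characteristics \cite[Chapter II]{BCG}. It is applied to the flag of distributions that was used in the proof of \cite[Theorem 3.2]{K1}. For structures coming from ODEs the resulting linear conditions on the structure functions appear in \cite{FrK}, and the lifts of $\alpha$-planes that we use are closely related to the Lax distributions of \cite{FK}. A similar distinction between arbitrary lifts and those induced by principal connections is made in the theory of conic connections, see \cite{CN}.

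\section{Preliminaries on integrable $GL(2)$-structures}\label{secPre}
Throughout the paper $n=k+1=2l\geq4$, and $TM\simeq S^k(E)$ is a $GL(2)$-structure, smooth unless stated otherwise. We write $\cH_j$ for the space of complex binary forms of degree $j$ in $(x,y)$. Putting $(x,y)=(1,s)$ we identify $V=\cH_k$ with the space of polynomials in $s$ of degree at most $k$.

Let $(x,y)$ be a frame of $E$ over an open set $U$, and let $(\omega_0,\ldots,\omega_k)$ be the coframe dual to $(x^k,x^{k-1}y,\ldots,y^k)$. The form $\omega=\sum s^j\omega_j$ identifies each $T_p^\C M$ with $V$. We assign to the point $[y-tx]$ of $P(E^\C)$ the fibre coordinate $t$, and we define
$$
\theta_0=\sum_{j=0}^kt^j\omega_j,\qquad \theta_a=\partial_t^a\theta_0,\qquad I_m=\spn\{\theta_0,\ldots,\theta_{m-1}\}.
$$
Thus $\theta_a(f)=f^{(a)}(t)$ for $f\in V$, and $I_m$ is the annihilator of
$$
K_m(t)=\{f\in V\ |\ (s-t)^m\text{ divides } f\}.
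$$
The bundles $K_m$ and $I_m$ are defined on all of $P(E^\C)$ and do not depend on the frame. Over $P(E)$ the fibres of $K_m$ are the complexified $\alpha_{n-m}$-planes. Congruences modulo $I_m$ refer to the algebraic ideal generated by $I_m$. Note that $\partial_t$ maps this ideal into the one generated by $I_{m+1}$.

Let $\cT=\Lambda^2V^*\otimes V$. For $T\in\cT$ we put $T_a=\theta_a\circ T$, so that $T_{a+1}=\partial_tT_a$. The structure function $S=d\omega$ of the coframe is a function on $U$ with values in $\cT$. Both on $U\times\R$ and on $U\times\C$ we have
\begin{equation}\label{eqStr}
d\theta_a=dt\wedge\theta_{a+1}+S_a.
\end{equation}

\begin{definition}
For $1\leq m\leq l$ let $\cT_m$ be the space of all $T\in\cT$ such that, for every $t\in\C$,
\begin{equation}\label{eqTm}
T_a\equiv0\mod I_m\quad(a\leq m-2),\qquad T_{m-1}\equiv0\mod I_{m+1}.
\end{equation}
\end{definition}

The conditions \eqref{eqTm} are polynomial in $t$, so it is enough to check them for infinitely many $t$. They say that $T(K_m,K_m)\subset K_{m-1}$ and $T(K_{m+1},K_{m+1})\subset K_m$, and by continuity these inclusions hold also at $t=\infty$. Hence $\cT_m$ is a $GL(2,\C)$-submodule of $\cT$.

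For a fixed $t$, \eqref{eqTm} is equivalent to the existence of $\beta\in V^*$ such that
\begin{equation}\tag{$*_m$}
T_a\equiv\beta\wedge\theta_{a+1}\mod I_m,\qquad a=0,\ldots,m-1.
\end{equation}
The solution $\beta$ is unique modulo $I_{m+1}$. It can be chosen polynomial in $t$, namely $\beta(f)=T_{m-1}(f,(s-t)^m/m!)$. Differentiating $(*_m)$ with respect to $t$, we see that for $T\in\cT_m$ \emph{every solution of $(*_m)$ is a solution of $(*_{m+1})$}. In the same way, if $m\geq2$ then the second condition in \eqref{eqTm} follows from the first one. Therefore
$$
\cT_1=\cT_2\subset\cT_3\subset\cdots\subset\cT_l.
$$

We call a system of 1-forms \emph{Frobenius} if the ideal that it generates is closed under $d$. The next lemma holds for real forms on $U\times\R$, for complex-valued forms on $U\times\C$ and, in the analytic case, for holomorphic forms on the complexification of $U\times\R$.

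\begin{lemma}\label{lemCauchy}
Assume that $S$ takes values in $\cT_m$. Let $\beta$ solve $(*_m)$ for $S$ and put $\zeta=dt+\beta$.
\begin{enumerate}
\item The system $I_{m+1}+\spn\{\zeta\}$ is Frobenius.
\item If $w$ is a first integral of this system and $\partial_tw\neq0$, then $I_m+\spn\{dw\}$ is Frobenius.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eqStr} and $(*_m)$ we have, modulo $I_m$,
$$
d\theta_a\equiv0\quad(a\leq m-2),\qquad d\theta_{m-1}\equiv\zeta\wedge\theta_m.
$$
So a vector field $X$ is annihilated by $I_{m+1}$ and $\zeta$ if and only if it is a section of $\ker I_m$ and $[X,\ker I_m]\subset\ker I_m$. By the Jacobi identity such vector fields are closed under the bracket. This proves (1). In (2) we have $dw\equiv(\partial_tw)\zeta$ modulo $I_{m+1}$, and hence $d\theta_{m-1}\equiv(\partial_tw)^{-1}dw\wedge\theta_m$ modulo $I_m$.
\end{proof}

\begin{proposition}\label{propInt}
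Let $1\leq m\leq l$. A $GL(2)$-structure is $(n-m)$-integrable if and only if $S$ takes values in $\cT_m$ for every local frame of $E$.
\end{proposition}
\begin{proof}
Assume $(n-m)$-integrability and fix $(p,t)\in U\times\R$. There is a submanifold $N$ through $p$ with $T^\C_qN=K_m(\tau(q))$ and $\tau(p)=t$. The function $\tau$ is smooth, because $t\mapsto K_m(t)$ is an embedding into the Grassmannian. The forms $\theta_0,\ldots,\theta_{m-1}$ vanish on the graph of $\tau$, and so do their differentials. By \eqref{eqStr}, any extension of $-d_p\tau$ solves $(*_m)$. Since $t\in\R$ is arbitrary, $S(p)\in\cT_m$.

Conversely, let $S$ take values in $\cT_m$. Since $\zeta(\partial_t)=1$, Lemma \ref{lemCauchy} and the Frobenius theorem give a first integral $w$ with $\partial_tw\neq0$ near any point of $U\times\R$. The leaves of $I_m+\spn\{dw\}$ have dimension $n-m$ and are nowhere tangent to $\partial_t$. Locally they project to the required submanifolds of $M$.
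\end{proof}

We say that a structure is of \emph{equation type} if it is $k$-integrable, that is, if $S$ takes values in $\cT_1$. By \cite[Theorem 3.2]{K1} this holds if and only if it is locally the structure on the solution space of an ODE of order $n$ with vanishing W\"unschmann invariants.

Let now $\phi=(\phi^i_j)$ be a $GL(2)$-connection written in the frame $(x,y)$. Let $\fg_k$ be the image of $\gl(2)$ in $V^*\otimes V$. In the conventions of \cite{K}, the corresponding $\fg_k$-valued 1-form $\Phi$ acts by
$$
\Phi f=P(s)f'+k(\phi^1_1+s\phi^1_2)f,\qquad P(s)=\phi^2_1+s(\phi^2_2-\phi^1_1)-s^2\phi^1_2.
$$
From now on $P$ stands for $P(t)$. The torsion $\Theta=S+\Phi\wedge\omega$ satisfies
\begin{equation}\label{eqTor}
\Theta_a\equiv S_a+P\wedge\theta_{a+1}\mod I_{a+1}.
\end{equation}
In particular $\Phi\wedge\omega\in\cT_1$, and $P$ solves $(*_m)$ for this tensor and all $m$. Hence $S\in\cT_m$ if and only if $\Theta\in\cT_m$, and this condition does not depend on the frame.

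\section{An equivariant map on the space of torsions}\label{secLinear}
We begin with an elementary vanishing lemma.

\begin{lemma}\label{lemVan}
Let $\gamma_t$ be a linear form on the space of polynomials in $s$ of degree at most $N$, depending on $t$ as a polynomial of degree at most $d$. Assume that for all $t$ it vanishes on the multiples of $(s-t)^m$. If $m+d\leq N$ then $\gamma=0$.
\end{lemma}
\begin{proof}
Write $\gamma_t(s^j)=\sum_rc_r(j)t^{j-r}$ for $0\leq j\leq N$, and fix $r\in\mathbb Z$. For $j\leq N-m$, the coefficient of $t^{m+j-r}$ in $\gamma_t(s^j(s-t)^m)$ is the $m$-th finite difference $\sum_a(-1)^{m-a}\binom mac_r(j+a)$. It vanishes, so $c_r$ is a polynomial in $j$ of degree less than $m$. But $c_r(j)=0$ unless $r\leq j\leq r+d$. Thus $c_r$ has at least $N-d\geq m$ zeros, and $c_r=0$.
\end{proof}

In this section we regard $K_m$ as a homogeneous holomorphic bundle over the complex projective line $\PP$. Multiplication by the $m$-th power of a linear form gives $K_m\simeq\cO(-m)\otimes\cH_{k-m}$. Put
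$$
\cB=H^0(\PP,K_l^*\otimes T\PP)\simeq\cH_{l-1}\otimes\cH_{l+2}.
$$
Here and below isomorphisms of modules refer to $SL(2,\C)$. The line bundle $K_l/K_{l+1}$ has degree $-l^2+(l+1)(l-1)=-1$, so there is an exact sequence
$$
0\to\cO(3)\to K_l^*\otimes T\PP\to K_{l+1}^*\otimes T\PP\to0.
$$
Since $H^1(\PP,\cO(3))=0$, the restriction map
\begin{equation}\label{eqRes}
\cB\to H^0(\PP,K_{l+1}^*\otimes T\PP)
\end{equation}
is onto. Its kernel $\cB_0$ is isomorphic to $\cH_3$.

Next we write $(*_m)$ invariantly. The map $T\PP\otimes K_m\to V/K_m$ given by $\partial_t\otimes f\mapsto f'$ is, up to sign, the differential of $t\mapsto K_m(t)$. Hence it is $GL(2,\C)$-equivariant. Its kernel is $T\PP\otimes K_{m+1}$ and its image is a line. Identifying $\beta$ with $\beta\otimes\partial_t$, we define a section of $\Lambda^2K_m^*\otimes V/K_m$ by
$$
R_m(T,\beta)(f,g)=T(f,g)-\beta(f)g'+\beta(g)f'\mod K_m,\qquad f,g\in K_m.
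$$
It depends on $\beta$ only through $\beta|_{K_{m+1}}$, and $\beta\mapsto R_m(0,\beta)$ is a fibrewise injective holomorphic bundle map on $K_{m+1}^*\otimes T\PP$. Equation $(*_m)$ reads $R_m(T,\beta)=0$. Consequently, for $T\in\cT_m$ its solution is a global holomorphic section of $K_{m+1}^*\otimes T\PP$. Note that both $R_l(T,\beta)$ and $R_{l-1}(T,\beta)$ make sense for $\beta\in\cB$.

The standard Hermitian product on $\C^2$ induces $U(2)$-invariant metrics on $\PP$ and on all these bundles, and thus $L^2$-norms on their sections. Let $T\in\cT$. The minimizers of $\|R_l(T,\beta)\|$ in the finite-dimensional space $\cB$ form a coset of $\cB_0$. On this coset $\|R_{l-1}(T,\beta)\|$ has a unique minimizer, because $R_{l-1}(0,\cdot)$ is injective on $\cB$. We denote it by $b(T)$.

\begin{proposition}\label{propb}
The map $b\colon\cT\to\cB$ is linear and $GL(2,\C)$-equivariant, and it commutes with complex conjugation. If $m\in\{l-1,l\}$ and $T\in\cT_m$ then $b(T)$ solves $(*_m)$.
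\end{proposition}
\begin{proof}
Both minimizations are given by orthogonal projections, so $b$ is complex linear. By uniqueness it commutes with $U(2)$ and with conjugation. A complex linear $U(2)$-equivariant map between holomorphic representations of $GL(2,\C)$ is $GL(2,\C)$-equivariant.

If $T\in\cT_l$ then the minimum of $\|R_l(T,\cdot)\|$ is zero, because \eqref{eqRes} is onto. If $T\in\cT_{l-1}$ then $(*_{l-1})$ has a solution $\beta\in\cB$, which solves $(*_l)$ as well. Both norms vanish at $\beta$, so $b(T)=\beta$.
\end{proof}

By equivariance, any other Hermitian product on $\C^2$ leads to the same map $b$.

\section{The canonical twistorial structure}\label{secJ}
A frame of $E$ identifies $Z|_U$ with $U\times(\C\setminus\R)$. For non-real $t$ we have $K_l(t)\cap K_l(\bar t)=0$. Hence $I_l\oplus\bar I_l$ is the bundle of all semibasic complex 1-forms on $Z$, that is, of the forms that vanish on the fibres of $Z\to M$.

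\begin{definition}
An almost-complex structure on $Z$ is \emph{twistorial} if its $(1,0)$-forms are locally spanned by $I_l$ and $\zeta=dt+\beta$, where $\beta$ is a smooth semibasic 1-form.
\end{definition}

A change of frame acts on $t$ by a M\"obius transformation whose coefficients are functions on $M$, so the definition does not depend on the frame. The structure determines $\beta$ modulo $I_l$. Thus the twistorial structures form an affine space modelled on the smooth homomorphisms from $K_l$ to the holomorphic tangent bundle of the fibres.

\begin{example}
Let $\phi$ be a $GL(2)$-connection. A simple root $t$ of a parallel polynomial $f$, $df+\Phi f=0$, satisfies $dt=P$. So the form $dt-P$ defines the horizontal distribution of $\phi$ on $P(E^\C)$, and $\beta=-P$ gives a globally defined twistorial structure. This is the structure $\fJ_\phi$ of \cite[Theorem 4.1]{K}. Indeed, \cite[Proposition 6.1]{K} assigns to a frame $(x,y)$ the point $[x+\mathrm iy]$, which has the coordinate $t=\mathrm i$. The forms $\xi^{k,j}$ of \cite{K} span the annihilator of the multiples of $(x+\mathrm iy)^l$, which is $I_l$. The remaining $(1,0)$-form of \cite{K} is $P(\mathrm i)=(\phi^1_2+\phi^2_1)+\mathrm i(\phi^2_2-\phi^1_1)$.
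\end{example}

\begin{theorem}\label{thmJ}
For any $GL(2)$-structure of even dimension $n\geq4$ there is a unique twistorial structure $\fJ$ on $Z$ that is given by $\zeta=dt+b(S)$ in every local frame of $E$.
\end{theorem}
\begin{proof}
Choose a $GL(2)$-connection $\phi$. Both $P$ and $b(\Phi\wedge\omega)$ solve $(*_{l-1})$ for $\Phi\wedge\omega$, so they agree modulo $I_l$. Hence
\begin{equation}\label{eqJ}
dt+b(S)\equiv(dt-P)+b(\Theta)\mod I_l.
\end{equation}
The torsion is a tensor and $b$ is equivariant. Therefore the right hand side describes $\fJ_\phi$ shifted by a globally defined homomorphism.
\end{proof}

We call $\fJ$ the \emph{canonical twistorial structure}. To compare it with the construction of \cite{K}, we say that $T\in\cT$ is \emph{normalized} if
$$
\tr(\eta\circ T(f,\cdot))=0\qquad\text{for all }f\in V,\ \eta\in\fg_k.
$$
By \cite[Theorem 5.1]{K} there is a unique $GL(2)$-connection $\phi_0$ with normalized torsion. It is found by solving a non-degenerate linear system with constant coefficients, so in any frame its components depend linearly on $S$.

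\begin{proposition}\label{propLow}
If $n=4$ then $\fJ=\fJ_{\phi_0}$. If $n=6$ then $\fJ=\fJ_\phi$ for some $GL(2)$-connection $\phi$.
\end{proposition}
\begin{proof}
For $n=4$ the connection $\phi_0$ is the one of Bryant, and its torsion lies in a submodule isomorphic to $\cH_7$, see \cite{B} and \cite[Section 5]{K}. Since $\cB\simeq\cH_5\oplus\cH_3$, Schur's lemma gives $b(\Theta)=0$, and we apply \eqref{eqJ}.

Let $n=6$. The equivariant map $V^*\otimes\mathfrak{sl}(2,\C)\to\cB$ that sends $\Phi$ to $P|_{K_3}$ is injective by Lemma \ref{lemVan} with $(m,d,N)=(3,2,5)$. Both spaces have dimension 18, so it is an isomorphism, and it commutes with conjugation. Hence the term $b(\Theta)$ in \eqref{eqJ} can be absorbed by adding a real $\mathfrak{sl}(E)$-valued 1-form to $\phi$.
\end{proof}

\section{Integrability and twistor theory}\label{secHol}
We say that the Nijenhuis tensor of an almost-complex structure on $Z$ is \emph{vertical} if its values are tangent to the fibres of $Z\to M$.

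\begin{lemma}\label{lemNij}
The twistorial structure defined by $\zeta=dt+\beta$ has vertical Nijenhuis tensor if and only if $\beta$ solves $(*_l)$ for $S$.
\end{lemma}
\begin{proof}
The $(0,2)$-part of the differential of a $(1,0)$-form is, up to a non-zero constant, the composition of this form with the Nijenhuis tensor. So the tensor is vertical if and only if $d\theta_a\equiv0$ modulo $I_l$ and $\zeta$ for all $a<l$. By \eqref{eqStr},
$$
d\theta_a=\zeta\wedge\theta_{a+1}+(S_a-\beta\wedge\theta_{a+1}),
$$
and the form in brackets is semibasic. This gives $(*_l)$.
\end{proof}

\begin{theorem}\label{thmHalf}
For a $GL(2)$-structure of even dimension $n\geq4$ the following conditions are equivalent.
\begin{enumerate}
\item The structure is half-integrable.
\item The Nijenhuis tensor of $\fJ$ is vertical.
\item The Nijenhuis tensor of some twistorial structure is vertical.
\end{enumerate}
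They follow from the next condition, and are equivalent to it if the structure is real-analytic.
\begin{enumerate}
\setcounter{enumi}{3}
\item Every point of $M$ has a neighbourhood $U$ such that $Z|_U$ carries an integrable twistorial structure.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{propInt}, (1) means that $S$ takes values in $\cT_l$. Then $b(S)$ solves $(*_l)$ by Proposition \ref{propb}, and (2) follows from Lemma \ref{lemNij}. Clearly (2) implies (3). If (3) or (4) holds, then $(*_l)$ is solvable for all non-real $t$, and we get (1).

It remains to deduce (4) from (1) in the analytic case. Fix $p\in M$ and an analytic frame of $E$ near $p$. Each fibre of $Z$ consists of two discs, and we treat them separately. After a constant complex change of the frame the chosen disc is $\Delta=\{|t|<1\}$. Extend $\omega$ holomorphically to a complex neighbourhood $U^\C$ of $p$. The function $S$ still takes values in $\cT_l$, by the identity theorem and the $GL(2,\C)$-invariance of $\cT_l$. Choose holomorphic coordinates $u=(u_0,\ldots,u_k)$ centred at $p$ such that $\omega_j=du_j$ at $p$.

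The first part of Lemma \ref{lemCauchy}, with $m=l$, gives a holomorphic foliation of $U^\C\times\C$ with leaves of dimension $l-1$. Its tangent space at $(p,t)$ projects isomorphically onto $K_{l+1}(t)$. A non-zero element of $K_{l+1}(t)$ has degree greater than $l$. Therefore $du_{l+1},\ldots,du_k$ restrict to a coframe on the leaves in a neighbourhood of the compact set $\{p\}\times\overline\Delta$. The dual vector fields $X_{l+1},\ldots,X_k$ tangent to the leaves are holomorphic and commute.

Let $\mu(u,t)$ be the point obtained from $(u,t)$ by following the flow of each $X_j$ for the complex time $-u_j$, where $j=l+1,\ldots,k$. By compactness, after shrinking $U^\C$ the map $\mu$ is defined and holomorphic near $U^\C\times\overline\Delta$. It is locally constant along the leaves, and $\mu(p,t)=(p,t)$. Thus $w=t\circ\mu$ is a first integral with $w(p,t)=t$. Shrinking $U^\C$ once more, we get $\partial_tw\neq0$ on $U^\C\times\overline\Delta$.

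By the second part of Lemma \ref{lemCauchy}, the system $I_l+\spn\{dw\}$ is Frobenius. So is its pullback to $U\times\Delta$, where $U=U^\C\cap M$. There $dw/\partial_tw$ is the sum of $dt$ and a semibasic form. Hence the system defines an integrable twistorial structure.
\end{proof}

The complex structure found in this proof depends on the choice of $w$. If the structure is $(l+1)$-integrable, then no choice and no analyticity is needed. For a twistorial structure let
$$
\cD=\ker I_{l-1}\subset T^{1,0}Z.
$$
This is a subbundle of rank 2 in a bundle of rank $l+1$. A holomorphic rank-2 distribution on $Z$ is \emph{Goursat} if its successive derived distributions have constant ranks $3,4,\ldots,l+1$.

\begin{theorem}\label{thmODE}
For a smooth $GL(2)$-structure of dimension $n=2l\geq4$ the following conditions are equivalent.
\begin{enumerate}
\item The structure is $(l+1)$-integrable.
\item $\fJ$ is integrable and $\cD$ is holomorphic.
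\item Some twistorial structure is integrable and its distribution $\cD$ is holomorphic.
\end{enumerate}
The twistorial structure in \textup{(3)} is necessarily $\fJ$. Moreover, a $GL(2)$-structure is of equation type if and only if $\fJ$ is integrable and $\cD$ is a holomorphic Goursat distribution.
\end{theorem}
\begin{proof}
Assume (1). Then $S$ takes values in $\cT_{l-1}$, and $b(S)$ solves $(*_{l-1})$. By Lemma \ref{lemCauchy} with $m=l-1$, the system $I_l+\spn\{dt+b(S)\}$ is Frobenius. So $\fJ$ is integrable, by the Newlander--Nirenberg theorem. For $a\leq l-2$ the form $d\theta_a$ is congruent modulo $I_{l-1}$ to the $(2,0)$-form $\zeta\wedge\theta_{a+1}$. Hence $\bar\partial$ preserves the subbundle $I_{l-1}$ of $\Lambda^{1,0}Z$, which means that $\cD$ is holomorphic. This proves (2), and (2) implies (3).

Assume (3) for the structure given by $\zeta=dt+\beta$, and let $a\leq l-2$. Modulo $I_{l-1}$ the form $d\theta_a$ is of type $(2,0)$, so $d\theta_a\equiv c_a\zeta\wedge\theta_{l-1}$ for a function $c_a$. Contracting with $\partial_t$ and using \eqref{eqStr}, we get $\theta_{a+1}\equiv c_a\theta_{l-1}$. Therefore $d\theta_a\equiv\zeta\wedge\theta_{a+1}$ modulo $I_{l-1}$, which is $(*_{l-1})$. It follows that $S$ takes values in $\cT_{l-1}$, and (1) holds. The solution of $(*_{l-1})$ is unique modulo $I_l$, so $\beta\equiv b(S)$ and the structure is $\fJ$.

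Both conditions in the last statement imply (1), so we may assume (1). The distribution $\cD$ is Goursat if and only if the successive derived systems of $I_{l-1}$ have ranks $l-2,\ldots,0$. The derived system of $I_m$ consists of all $\theta\in I_m$ with $d\theta\equiv0$ modulo $I_m$. Contraction with $\partial_t$ shows that it is contained in $I_{m-1}$. For $m\geq2$ it equals $I_{m-1}$ everywhere if and only if $S$ takes values in $\cT_m$. Thus $\cD$ is Goursat if and only if $S$ takes values in $\cT_m$ for all $2\leq m\leq l-1$. Together with (1), this says that $S$ takes values in $\cT_1=\cT_2$.
\end{proof}

For $n=4$ we have $\cT_{l-1}=\cT_l$ and $\fJ=\fJ_{\phi_0}$, so the two theorems contain \cite[Theorem 6.6]{K}. In higher dimensions they describe different classes of structures.

\begin{example}
Let $l\geq3$ and $\epsilon_j=(-1)^j\binom kj^{-1}$. On the half-space $u_k>0$ in $\R^n$ put
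$$
\omega_0=\frac1{u_k}\Big(du_0+\sum_{j=1}^{l-1}\epsilon_ju_j\,du_{k-j}\Big),\qquad\omega_j=du_j\quad(1\leq j\leq k).
$$
This coframe is suggested by quotients of contact manifolds by transversal symmetries, cf.~\cite{CS}. We have $S=u_k^{-1}\varpi\otimes1$, where
$$
\varpi=\sum_{j=0}^{l-1}\epsilon_j\,\omega_j\wedge\omega_{k-j}=\frac1{k!}\sum_{j=0}^{l-1}(-1)^j\theta_j\wedge\theta_{k-j}
$$
is the $SL(2)$-invariant symplectic form on $V$. The two sums agree because they do so at $t=0$ and the $t$-derivative of the second one telescopes to zero. The form $\varpi$ vanishes modulo $I_l$ but not modulo $I_{l-1}$. So the structure is half-integrable and not $(l+1)$-integrable.

For every tensor in $\varpi\otimes V\simeq\cH_k$, equation $(*_l)$ is solved by $\beta=0$. Hence $b$ maps this module to $\cB_0\simeq\cH_3$, and $b(S)=0$ by Schur's lemma. Thus $\zeta=dt$ and $\fJ$ is integrable, while $\cD$ is not holomorphic.
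\end{example}

\begin{remark}
For $n\geq6$ we do not know whether $\fJ$ is integrable for every half-integrable structure, or whether analyticity is needed in Theorem \ref{thmHalf}(4). By Theorem \ref{thmODE}, both questions concern only structures that are not $(l+1)$-integrable. No such structure comes from an ODE.
\end{remark}

\section{Complex structures defined by connections}\label{secCon}
We now return to the structures $\fJ_\phi$. All $GL(2)$-structures in this section are of equation type, so they are half-integrable and $\fJ$ is integrable. Let $\beta$ solve $(*_1)$ for $S$. Then it also solves $(*_l)$, whose solution is unique modulo $I_{l+1}$. By Lemma \ref{lemNij}, if $\fJ_\phi$ is integrable then
\begin{equation}\label{eqNec}
\beta+P\equiv0\mod I_{l+1}.
\end{equation}

Let $\cN\subset\cT$ be the submodule defined by $T_0\equiv0$ modulo $I_1$, that is, by $T(K_1,K_1)\subset K_1$. It contains the submodule $\cN_0=\{\lambda\wedge\omega\ |\ \lambda\in V^*\}$ and the tensor
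$$
A(f,g)=\frac{g(0)f-f(0)g}{s},\qquad A_0=t^{-1}\theta_0\wedge\omega_0.
$$

\begin{lemma}\label{lemN}
No element of $A+\cN_0$ is normalized. The only normalized element of $\cN$ is zero.
\end{lemma}
\begin{proof}
If $T=A+\lambda\wedge\omega$ then $T(s,g)=g(0)+\lambda(s)g-\lambda(g)s$. The operators $\mathrm{id}$ and $s\partial_s$ belong to $\fg_k$, and
$$
\tr T(s,\cdot)=1+k\lambda(s),\qquad\tr(s\partial_s\circ T(s,\cdot))=\Big(\frac{k(k+1)}2-1\Big)\lambda(s).
$$
These numbers cannot both vanish, which proves the first statement.

For $T\in\cN$ we have $T_0=\alpha\wedge\theta_0$ with a unique $\alpha\in H^0(\PP,K_1^*)$. This embeds $\cN$ in $\cH_{k-1}\otimes\cH_1\simeq\cH_k\oplus\cH_{k-2}$. Since $\cN_0\simeq\cH_k$, the quotient $\cN/\cN_0$ embeds in the irreducible module $\cH_{k-2}$. The normalized elements of $\cN$ form a submodule. It meets $\cN_0$ trivially, because the trace of $(\lambda\wedge\omega)(f,\cdot)$ is $k\lambda(f)$. If it were non-zero, it would map onto $\cN/\cN_0$ and so it would meet $A+\cN_0$. This is impossible.
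\end{proof}

\begin{theorem}\label{thmRigid}
Consider a $GL(2)$-structure of equation type and of even dimension $n\geq12$. Then $\fJ_\phi$ is integrable if and only if the torsion of $\phi$ takes values in $\cN$. In particular, $\fJ_{\phi_0}$ is integrable if and only if $\phi_0$ is torsion-free.
\end{theorem}
\begin{proof}
By \eqref{eqTor}, $\gamma=\beta+P$ solves $(*_1)$ for $\Theta$. At each point of $M$ it defines an element of $H^0(\PP,K_2^*\otimes T\PP)$, which vanishes if and only if $\Theta\in\cN$. If it vanishes everywhere, then $b(\Theta)=\gamma|_{K_l}=0$. So $\fJ_\phi=\fJ$, which is integrable.

Conversely, let $\fJ_\phi$ be integrable. We have $K_2^*\otimes T\PP\simeq\cO(4)\otimes\cH_{k-2}^*$. Hence $q\mapsto\gamma((s-t)^2q)$ is a linear form on polynomials of degree at most $k-2$, and it has degree at most 4 in $t$. By \eqref{eqNec} it vanishes on the multiples of $(s-t)^{l-1}$. Since $l\geq6$, Lemma \ref{lemVan} applies with $(m,d,N)=(l-1,4,2l-3)$ and gives $\gamma|_{K_2}=0$. The last statement follows from Lemma \ref{lemN}.
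\end{proof}

In these dimensions torsion-free $GL(2)$-structures are flat \cite{B}. So for $n\geq12$ the structure $\fJ_{\phi_0}$ fails to be integrable for every non-flat structure of equation type. The two explicit families below reach the lower dimensions as well. They are defined on open subsets of $\R^n$ with coordinates $(u_0,\ldots,u_k)$, and we set $u_j=0$ and $\omega_j=0$ for $j>k$.

\begin{theorem}\label{thmEx1}
Let $n\geq6$ be even. The coframe
$$
\omega_0=u_1du_0,\qquad\omega_j=du_j+u_{j+1}du_0\quad(1\leq j\leq k)
$$
defines on $\{u_1>0\}$ a $GL(2)$-structure of equation type for which $\fJ_{\phi_0}$ is not integrable.
\end{theorem}
\begin{proof}
We have $d\omega_j=\omega_{j+1}\wedge du_0$ for all $j\geq0$. Hence
$$
S_0=t^{-1}\theta_0\wedge du_0,\qquad S=u_1^{-1}A.
$$
So $\beta=0$ solves $(*_1)$, and the structure is of equation type. The connection $\phi_0$ depends linearly on $S$, so its form $u_1P$ has constant coefficients with respect to the forms $t^r\omega_j$.

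Suppose that $\fJ_{\phi_0}$ is integrable. It is enough to prove that $P=0$. Indeed, then $\Phi$ is scalar and $u_1\Theta\in A+\cN_0$, which contradicts Lemma \ref{lemN}. By \eqref{eqNec} we have $P\equiv0$ modulo $I_{l+1}$. If $l\geq4$, then $P=0$ by Lemma \ref{lemVan} with $(m,d,N)=(l+1,2,2l-1)$.

Let $l=3$. Then $P\equiv-q(t)u_1^{-1}\theta_3$ modulo $I_3$, where $q$ is a polynomial with constant coefficients. If $q=0$, then $P=0$ by Lemma \ref{lemVan} with $(m,d,N)=(3,2,5)$. Assume that $q\neq0$ and work on the part of $Z$ where $q(t)\neq0$. For fixed $t$ the form $\eta_0=e^{u_0/t}\theta_0$ is closed. So the forms $\eta_a=\partial_t^a\eta_0$ satisfy
$$
d\eta_a=dt\wedge\eta_{a+1},\qquad\eta_a\equiv e^{u_0/t}\theta_a\mod I_a.
$$
The $(1,0)$-forms are spanned by $I_3$ and $\eta_3+h\,dt$, where $h=u_1e^{u_0/t}/q(t)$, and
$$
d(\eta_3+h\,dt)=dt\wedge(\eta_4-dh).
$$
Let $X$ and $Y$ be $(0,1)$-vectors that project to $(s-t)^5$ and $(s-t)^3$, respectively. Then $dt(X)=\eta_4(X)=0$ and $dt(Y)\neq0$. Moreover $du_0(X)=-t^5/u_1$ and $du_1(X)=5t^4+u_2t^5/u_1$, whence
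$$
\frac{dh(X)}h=\frac{t^4(4u_1+tu_2)}{u_1^2}\neq0.
$$
Thus $d(\eta_3+h\,dt)(X,Y)\neq0$, which contradicts integrability.
\end{proof}

By Proposition \ref{propLow} and Theorem \ref{thmODE}, every 6-dimensional structure of equation type admits some connection $\phi$ for which $\fJ_\phi$ is integrable. This is no longer so in higher dimensions.

\begin{theorem}\label{thmEx2}
Let $n\geq8$ be even. The coframe
$$
\omega_0=u_2du_0,\qquad\omega_j=du_j+(j+1)u_{j+2}du_0\quad(1\leq j\leq k)
$$
defines on $\{u_2>0\}$ a $GL(2)$-structure of equation type. No $GL(2)$-connection $\phi$ on any non-empty open subset makes $\fJ_\phi$ integrable.
\end{theorem}
\begin{proof}
Now $d\omega_j=(j+1)\omega_{j+2}\wedge du_0$ for all $j\geq0$, and hence
\begin{equation}\label{eqS2}
S_0=\partial_t(t^{-1}\theta_0)\wedge du_0.
\end{equation}
So $\beta=-t^{-1}du_0$ solves $(*_1)$ for $t\neq0$, and the structure is of equation type.

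Suppose that $\fJ_\phi$ is integrable and put $\gamma=\omega_0-u_2tP$. This is a polynomial in $t$ of degree at most 3 with the non-zero constant term $\omega_0$. By \eqref{eqNec} it vanishes on $K_{l+1}$. If $l\geq5$, this contradicts Lemma \ref{lemVan} with $(m,d,N)=(l+1,3,2l-1)$.

Let $l=4$. Put $c(j)=(4-j)(5-j)(6-j)(7-j)/840$ and
$$
\tilde\gamma=c(t\partial_t)\theta_0=\sum_{j=0}^7c(j)t^j\omega_j.
$$
The second expression shows that $\tilde\gamma$ has degree 3 and constant term $\omega_0$. The first one shows that $\tilde\gamma\equiv t^4\theta_4/840$ modulo $I_4$, and in particular that $\tilde\gamma$ vanishes on $K_5$. Lemma \ref{lemVan} with $(m,d,N)=(5,2,7)$, applied to $(\gamma-\tilde\gamma)/t$, gives $\gamma=\tilde\gamma$. With $w=t^2/2-u_0$ we obtain
$$
t(dt-P)=dw+u_2^{-1}\gamma\equiv dw+\frac{t^4}{840u_2}\theta_4\mod I_4.
$$

Define $\eta_a=(t^{-1}\partial_t)^a(t^{-1}\theta_0)$. By \eqref{eqS2}, the differential of $\eta_0$ for fixed $t$ is $\eta_1\wedge du_0$. Applying $(t^{-1}\partial_t)^a$ to this identity and adding the term $dt\wedge\partial_t\eta_a$, we get
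$$
d\eta_a=dw\wedge\eta_{a+1},\qquad\eta_a\equiv t^{-a-1}\theta_a\mod I_a.
$$
Thus the $(1,0)$-forms are spanned by $I_4$ and $\eta_4+h\,dw$, where $h=840u_2t^{-9}$, and
$$
d(\eta_4+h\,dw)=dw\wedge(\eta_5-dh).
$$
Let $X$ and $Y$ be $(0,1)$-vectors that project to $s(s-t)^6$ and $(s-t)^4$, respectively. Then $dw(X)=\eta_5(X)=0$ and $dw(Y)\neq0$. Since $du_0(X)=0$, we also have $dt(X)=0$ and $du_2(X)=\omega_2(X)=-6t^5$. Hence $dh(X)\neq0$, and $d(\eta_4+h\,dw)(X,Y)\neq0$. This contradicts integrability.
\end{proof}

\begin{remark}
Ferapontov and Kruglikov \cite{FK} call a $GL(2)$-connection \emph{normal} if its torsion is trace-free and takes values in $\cN$. They found such a connection for each of the hierarchies that they examined. The first paragraph of the proof of Theorem \ref{thmRigid} is valid for all even $n\geq4$, and it shows that $\fJ_\phi=\fJ$ for a normal connection. Consequently, the structures of Theorem \ref{thmEx2} are of equation type but admit no normal connection.
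\end{remark}

\end{document}
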